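\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A planarity criterion from the Penrose polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis-Monaghan and Moffatt wrote the Penrose polynomial of a plane graph as a sum of chromatic polynomials of twisted duals. We prove a converse for cubic graphs. Suppose that a bridgeless cubic embedded graph is edge $3$-colourable or, more generally, has a $\mathbb{Z}_2^2$-flow vanishing on at most one edge. Then the identity holds if and only if the graph arises from a plane graph by twisting an even number of edges. If the underlying graph is non-planar, the identity fails, even up to sign, at every integer $k\geq 7$. For Hamiltonian graphs it fails at every $k\geq 5$, which is best possible. We do not settle the converse for all snarks, but we show that it follows from the strong cycle double cover conjecture. With the Four Colour Theorem, we obtain a planarity criterion for all bridgeless cubic graphs.
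\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The Penrose polynomial $P(G;\la)$ goes back to Penrose's calculus of tensor diagrams \cite{Pen71}. It is defined by an alternating sum, and much of its interest lies in the fact that for plane graphs this sum counts something. If $G$ is plane and cubic, then $P(G;3)$ is the number of edge $3$-colourings of $G$. Jaeger \cite{Ja90} and Aigner \cite{Ai97} gave counting interpretations of $P(G;k)$ for all plane graphs and all positive integers $k$.

Ellis-Monaghan and Moffatt \cite{EMM13} extended the polynomial to graphs in arbitrary surfaces, and proved that every plane graph satisfies
\begin{equation}\label{e.main}
P(G;\la)=P^+(G;\la),\qquad\text{where}\quad P^+(G;\la):=\sum_{A\subseteq E(G)}\chi\big((G^{\tau(A)})^*;\la\big).
\end{equation}
Here $G^{\tau(A)}$ is $G$ with the edges of $A$ twisted. They pointed out that \eqref{e.main} fails for some non-plane graphs and holds for others, such as a pair of interlaced loops on the torus. Later they showed that inserting the signs $(-1)^{|A|}$ makes the identity valid for all embedded graphs \cite{EMM15}, and this signed form has been extended to delta-matroids \cite{CMNR}. The unsigned sum has been studied as the total face colour polynomial and as the Penrose--Kauffman polynomial \cite{BM,BKM,KSW}. These results leave open the question of which graphs satisfy \eqref{e.main}.

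In this paper we show that for a large class of cubic graphs the planarity hypothesis is necessary as well as sufficient. Call a connected bridgeless cubic graph \emph{nearly colourable} if it has a $\mathbb{Z}_2^2$-flow that vanishes on at most one edge. The class contains every connected edge $3$-colourable cubic graph and every critical snark. Our main result, Theorem~\ref{t.main}, says that for such a graph, embedded in any surface, and for any integer $k\geq7$,
\begin{equation}\label{e.crit}
|P(G;k)|=P^+(G;k)\quad\Longleftrightarrow\quad\text{the underlying graph of $G$ is planar.}
\end{equation}
It follows that, within this class, \eqref{e.main} holds precisely for the graphs $H^{\tau(A)}$ with $H$ plane and $|A|$ even. For Hamiltonian cubic graphs, and hence for almost all cubic graphs \cite{RW}, we prove \eqref{e.crit} for every $k\geq5$. It is false for $k=4$.

One would like to have the converse of \eqref{e.main} for every bridgeless cubic graph. We have not proved this. Such a statement would contain the cycle double cover theorem, which was established only recently \cite{OAI,Oum}. We reduce it to the case of cyclically $4$-edge-connected snarks that are not nearly colourable, and we show that any counterexample would refute the strong cycle double cover conjecture.

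The proofs view $P(G;k)$ as a signed count of cycle double covers, and construct two covers of opposite signs in a non-planar graph. We know of no earlier converse to \eqref{e.main}, but two results are close in spirit. For $k=3$ the signs are those of edge colourings, which Norine and Thomas \cite{NT} related to Pfaffian labellings. In that case non-planar graphs can have all their signs equal. Hu\v{s}ek and \v{S}\'amal \cite{HS} proved that a bridgeless cubic graph is planar if and only if each of its nowhere-zero $\mathbb{Z}_2^5$-flows comes from a cycle double cover. Their criterion concerns the existence of covers rather than their signs. Our constructions use the two paths theorem, a refinement of Kuratowski's theorem due to Kelmans and Thomassen, and the balancing argument from Ulyanov's proof of Sabidussi's conjecture \cite{Ul}.

The paper is organized as follows. Section~\ref{s.def} fixes notation. In Section~\ref{s.sign} we define the sign of a cover and describe its behaviour across small edge cuts. Section~\ref{s.con} contains the two constructions. In Section~\ref{s.planar} we prove the main theorem, discuss the number of colours and the remaining snarks, and finish with the Four Colour Theorem.

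\section{Preliminary definitions}\label{s.def}

\subsection{Embedded graphs and the Penrose polynomial}
Graphs are finite and may have multiple edges. We regard a cellularly embedded graph $G$ as a ribbon graph, as in \cite{EMM13}. Its $f(G)$ faces are its boundary components, and $G^*$ is its geometric dual. We say that $G$ is \emph{plane} if it is embedded in the sphere, and \emph{planar} if its underlying graph has a plane embedding. The \emph{partial Petrial} $G^{\tau(A)}$ is obtained by giving a half-twist to each edge of $A\subseteq E(G)$. The \emph{Penrose polynomial} is
\[
P(G;\la)=\sum_{A\subseteq E(G)}(-1)^{|A|}\la^{f(G^{\tau(A)})}.
\]
It is immediate that
\begin{equation}\label{e.twist}
P(G^{\tau(A)};\la)=(-1)^{|A|}P(G;\la)\quad\text{and}\quad P^+(G^{\tau(A)};\la)=P^+(G;\la).
\end{equation}

\begin{theorem}[Ellis-Monaghan and Moffatt \cite{EMM13,EMM15}]\label{t.emm}
Every embedded graph $G$ satisfies
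\[P(G;\la)=\sum_{A\subseteq E(G)}(-1)^{|A|}\chi\big((G^{\tau(A)})^*;\la\big).\]
If $G$ is plane, then $P(G;\la)=P^+(G;\la)$.
\end{theorem}

Three objects have only one cyclic order up to reversal. Hence any two embeddings of the same cubic graph are partial Petrials of one another. If $G$ has a bridge, then every $(G^{\tau(A)})^*$ has a loop, so $P$ and $P^+$ both vanish. \emph{From now on $G$ is a connected bridgeless cubic graph.} In particular, it has no loops.

\subsection{Flows and covers}
We identify $\mathbb{Z}_2^2$ with the additive group of $\F_4=\{0,1,\omega,\omega^2\}$. A \emph{flow} is a map $\psi:E(G)\to\F_4$ whose values sum to zero at each vertex. Its values then sum to zero over every edge cut. The nowhere-zero flows are exactly the edge $3$-colourings.

Suppose that $G$ is simple and that $G-\{u,v\}$ is edge $3$-colourable for some edge $uv$. Extending the colouring by the missing colours gives a flow that can vanish only on $uv$, so $G$ is nearly colourable. The \emph{critical} snarks of \cite{NS} are those in which every edge has this property.

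A \emph{circuit} is a connected $2$-regular subgraph. A \emph{corner} is a pair of half-edges at a common vertex.

\begin{definition}
A \emph{$k$-cover} of $G$ assigns to each edge $e$ a set $L(e)$ of two colours, from a fixed set of $k$ colours, so that each colour occurs an even number of times at each vertex.
\end{definition}

Thus a $k$-cover is a cycle double cover by $k$ labelled even subgraphs, its \emph{colour classes}. The three edges at a vertex receive the three $2$-subsets of some set of three colours. Each corner therefore has a colour, the one shared by its two edges. The $3$-covers correspond to the edge $3$-colourings.

\subsection{Reductions}
An edge cut is \emph{small} if it has two or three edges and at least two vertices on each side. Both sides are then connected, and each gives a smaller connected bridgeless cubic graph, called a \emph{reduction} of $G$. For a $3$-cut, contract the other side to a vertex. For a $2$-cut, delete the other side and merge the two cut edges into one edge.

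We call $G$ \emph{irreducible} if it has no small cut. An irreducible non-planar graph is simple, triangle-free and $3$-connected, and has at least six vertices. For non-planar graphs, irreducibility is the same as cyclic $4$-edge-connectivity.

\section{The Penrose polynomial as a signed count of covers}\label{s.sign}

\subsection{The sign of a cover}
Let $e=uv$ be an edge. A \emph{transition} at $e$ is a bijection between the two corners at $u$ that contain $e$ and the two at $v$. There are two transitions at $e$. An embedding selects one by following the two sides of $e$, and twisting $e$ replaces it by the other. A cover $L$ selects one by matching corners of equal colour. Note that this transition can be read off from the colour class of either colour in $L(e)$.

For embedded $G$, let $A(L)$ be the set of edges at which $L$ and the embedding select different transitions, and put $\sgn(L)=(-1)^{|A(L)|}$. Renaming the colours does not change the sign. The following is the cubic case of the interpretation by admissible valuations in \cite{EMM13}.

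\begin{proposition}\label{p.count}
For each positive integer $k$, the number of $k$-covers of $G$ is $P^+(G;k)$, and $P(G;k)=\sum_L\sgn(L)$, where the sum is over all $k$-covers.
\end{proposition}
\begin{proof}
The corner colours of $L$ are constant along the faces of $G^{\tau(A)}$ exactly when $A=A(L)$. They then form a proper face colouring. Conversely, a proper face $k$-colouring of $G^{\tau(A)}$ gives a $k$-cover, in which each edge receives the colours on its two sides. So exactly $\chi((G^{\tau(A)})^*;k)$ of the $k$-covers have $A(L)=A$. Now apply Theorem~\ref{t.emm}.
\end{proof}

Say that $G$ is \emph{$k$-mixed} if it has $k$-covers of both signs. This does not depend on the embedding, and a $k$-mixed graph is $(k+1)$-mixed. By Proposition~\ref{p.count},
\begin{equation}\label{e.mixed}
|P(G;k)|\leq P^+(G;k),\text{ and the inequality is strict if and only if $G$ is $k$-mixed.}
\end{equation}

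The sign can also be computed at the vertices. Order the colours linearly, and fix a cyclic order at each vertex. Put $\ep_w(L)=1$ if the three corner colours read around $w$ are a cyclic shift of an increasing sequence, and $\ep_w(L)=-1$ otherwise. Let $\ep(L)=\prod_w\ep_w(L)$.

\begin{lemma}\label{l.local}
The product $\ep(L)\sgn(L)$ does not depend on $L$.
\end{lemma}
\begin{proof}
Call a half-edge a descent if the corner before it has a larger colour than the corner after it. A vertex $w$ has one descent if $\ep_w(L)=1$, and two otherwise. The number of vertices is even, so $\ep(L)=(-1)^D$, where $D$ is the total number of descents. If the transition of $L$ at $e$ matches `before' with `before', then $e$ contains an even number of descents. Under the other transition it contains exactly one. Hence $D+|A(L)|$ is constant modulo $2$.
\end{proof}

\subsection{Small cuts}

\begin{lemma}\label{l.cut}
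Let $G_1$ and $G_2$ be the reductions of $G$ along a small cut.
\begin{enumerate}
\item If $G$ is non-planar, then so is $G_1$ or $G_2$.
\item If $G$ is nearly colourable, then so are $G_1$ and $G_2$. The same holds for being Hamiltonian.
\item If $G_1$ is $k$-mixed and $G_2$ has a $k$-cover, then $G$ is $k$-mixed.
\end{enumerate}
\end{lemma}
\begin{proof}
Plane embeddings of $G_1$ and $G_2$ can be joined along the cut, after reflecting one of them if necessary. This gives (1). A flow sums to zero over the cut, and so induces a flow on each reduction with no more zeros. A Hamilton circuit uses exactly two cut edges, and so induces a Hamilton circuit of each reduction. This gives (2).

For (3), let the old vertices of $G_1$ and $G_2$ keep their cyclic orders from $G$. For a $3$-cut, order the cut edges in the same way at the two new vertices. Fix a $k$-cover $N$ of $G_2$, and let $L$ be any $k$-cover of $G_1$. We can rename the colours of $N$ so that it agrees with $L$ on the cut edges. By Lemma~\ref{l.local} this does not change $\ep(N)$. The two covers then combine to a $k$-cover $M$ of $G$. The two new vertices, if there are any, contribute equal factors to $\ep(L)$ and $\ep(N)$. Thus $\ep(M)=\ep(L)\ep(N)$, and both values occur as $L$ varies.
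\end{proof}

\section{Constructing covers of opposite signs}\label{s.con}

\subsection{Rerouting a circuit}
Let $\psi$ be a flow that vanishes on $e=uv$ and nowhere else. Then $G-e$ is connected and bridgeless. As its degrees are at most three, it has a circuit $C$ through $u$ and $v$. Let $C_1$ and $C_2$ be the two paths from $u$ to $v$ in $C$. Using the five colours $\infty_1<\infty_2<1<\omega<\omega^2$, define
\begin{equation}\label{e.LC}
L_C(g)=\begin{cases}
\{\infty_1,\infty_2\}&\text{if }g=e,\\
\{\infty_j,\psi(g)\}&\text{if }g\in C_j,\\
\F_4\setminus\{0,\psi(g)\}&\text{otherwise.}
\end{cases}
\end{equation}
This is a standard construction of a $5$-cover (see \cite{Zh}). Indeed, the two edges of $C$ at $u$ have the same flow value, as do those at $v$, and every other vertex sees all three non-zero values. In particular, \emph{every nearly colourable graph has a $5$-cover}.

The sign of $L_C$ turns out to depend only on how $C$ pairs the edges at $u$ with those at $v$. To find both pairings we use the two paths theorem of Seymour \cite{Se80} and Thomassen \cite{Th80}, in the form given in \cite[(2.4)]{RST}.

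\begin{theorem}\label{t.link}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of a graph $H$. Then at least one of the following holds:
\begin{enumerate}
\item there are disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$;
\item some set $Y\subseteq V(H)\setminus\{s_1,s_2,t_1,t_2\}$ with $|Y|\geq2$ has at most three neighbours outside $Y$;
\item $H$ can be drawn without crossings in a disc, with $s_1,s_2,t_1,t_2$ on the boundary in this order.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{p.one}
If $G$ is irreducible and non-planar, and has a flow vanishing on exactly one edge, then $G$ is $5$-mixed.
\end{proposition}
\begin{proof}
Let $\psi$ vanish only on $e=uv$. Let $u_1,u_2$ be the other neighbours of $u$, and $v_1,v_2$ those of $v$. These four vertices are distinct. Apply Theorem~\ref{t.link} to $H=G-\{u,v\}$ and the sequence $u_1,u_2,v_1,v_2$.

In outcome (3) we could add $u$ and $v$ outside the disc to obtain a plane embedding of $G$, so this outcome is impossible. In outcome (2), neither $u$ nor $v$ has a neighbour in $Y$. Enlarge $Y$ by those of its neighbours that send at least two edges into it. At most three edges of $G$ leave the enlarged set, and it contains neither $u$ nor $v$. This contradicts irreducibility. So outcome (1) holds, and it also holds with $v_1$ and $v_2$ exchanged.

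We obtain circuits $C$ and $C'$ of $G-e$ through $u$ and $v$, labelled so that $C_1$ and $C_1'$ both begin with $uu_1$, while $C_1$ ends with $v_1v$ and $C_1'$ ends with $v_2v$. The covers $L_C$ and $L_{C'}$ have the same corner colours at $u$. At $v$ they differ by exchanging $\infty_1$ and $\infty_2$. Thus $\ep_u\ep_v$ takes opposite values on them. By Lemma~\ref{l.local}, it remains to show that $\prod_{w\neq u,v}\ep_w(L_C)$ does not depend on $C$.

Let $w\neq u,v$, and let its edges have flow values $a,b,c$. If $w$ is not on $C$, the corners opposite these edges have colours $(a,b,c)$. Write $\ep_w^0$ for the value of $\ep_w$ given by these colours. If $C$ uses the edges with values $a$ and $b$, the colours are instead $(b,a,\infty_j)$ for some $j$. Up to symmetry there are three cases:
\[
\begin{array}{c|c|c}
(a,b,c)&(b,a,\infty_j)&\ep_w(L_C)/\ep_w^0\\ \hline
(1,\omega,\omega^2)&(\omega,1,\infty_j)&-1\\
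(\omega,\omega^2,1)&(\omega^2,\omega,\infty_j)&-1\\
(\omega^2,1,\omega)&(1,\omega^2,\infty_j)&+1
\end{array}
\]
So $\ep_w(L_C)\neq\ep^0_w$ precisely when $C$ passes at $w$ between an edge of value $\omega$ and an edge of another value. There are an even number of such passages around $C$, and none is at $u$ or $v$. Therefore $\prod_{w\neq u,v}\ep_w(L_C)=\prod_{w\neq u,v}\ep^0_w$, as required.
\end{proof}

\subsection{Three crossing chords}
Proposition~\ref{p.one} needs a flow with a zero, and an edge $3$-colouring does not obviously supply one with exactly one zero. For colourable graphs we use a second construction.

Let $C$ be a circuit. A \emph{piece} of $C$ is either a chord of $C$, or a component of $G-V(C)$ together with the edges joining it to $C$ and their ends. Each vertex of $C$ lies in exactly one piece, and has degree one in it. Two chords \emph{cross} if their ends alternate around $C$.

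\begin{theorem}[Kelmans \cite{Ke}, Thomassen \cite{Th84}]\label{t.kt}
Every $3$-connected non-planar simple graph with at least six vertices has a circuit with three pairwise crossing chords.
\end{theorem}

\begin{definition}
Let $\cS$ be a set of pieces of $C$. A \emph{half-cover} of $\cS$ assigns one colour to each edge of $C$, two colours to each edge of a piece in $\cS$, and no colour to any other edge, so that each colour occurs an even number of times at each vertex.
\end{definition}

If $\cS$ and the set of remaining pieces have half-covers with disjoint sets of colours, then the union of these half-covers is a cover of $G$.

\begin{lemma}\label{l.chords}
Suppose that $C$ has three pairwise crossing chords, and that the set of all its other pieces has a half-cover with $k$ colours. Then $G$ is $(k+3)$-mixed.
\end{lemma}
\begin{proof}
Let $r_1,\dots,r_6$ be the ends of the chords in order around $C$, so that the chords are $r_ir_{i+3}$. Let $Q_i$ be the arc of $C$ from $r_i$ to $r_{i+1}$, with indices modulo $6$. Take three new colours $a,b,c$, and colour $Q_1,\dots,Q_6$ by
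\[a,b,a,b,a,b\qquad\text{or by}\qquad a,b,c,a,b,c.\]
In both cases the same two colours meet at $r_i$ as at $r_{i+3}$. Giving this pair to the chord $r_ir_{i+3}$ produces a half-cover of the three chords. Adding the given half-cover produces two $(k+3)$-covers $L$ and $L'$.

Every edge other than the three chords carries one of the $k$ old colours, and the classes of these colours are the same in $L$ and $L'$. So the two covers select the same transition at every such edge. At the chord $r_ir_{i+3}$, the cover $L$ joins $Q_i$ to $Q_{i+2}$, whereas $L'$ joins $Q_i$ to $Q_{i+3}$. Hence $A(L)\triangle A(L')$ consists of the three chords, and the signs are opposite.
\end{proof}

\subsection{Half-covers from flows}
The next lemma and its proof are due to Ulyanov. We include the proof for completeness.

\begin{lemma}[Ulyanov \cite{Ul}]\label{l.bal}
Let $U$ be a finite set. For distinct $B,B'\in U$, let $\beta_{BB'}:\F_4\times\F_4\to\F_2$ be $\F_2$-bilinear, with $\beta_{BB'}(s,t)=\beta_{B'B}(t,s)$. Then there are non-zero $t_B\in\F_4$ such that $\sum_{B'\neq B}\beta_{BB'}(t_B,t_{B'})=0$ for every $B\in U$.
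\end{lemma}
\begin{proof}
For $X\subseteq U$, let $n(X)$ count the solutions, zeros allowed, in which $t_B=0$ for all $B\notin X$. The equations indexed outside $X$ then hold trivially, and those indexed in $X$ sum to zero. If $X\neq\emptyset$, this leaves $|X|-1$ equations of degree at most two in $2|X|$ variables over $\F_2$. So $n(X)$ is even by the Chevalley--Warning theorem. Since $n(\emptyset)=1$, inclusion--exclusion shows that the number of solutions with every $t_B$ non-zero is odd.
\end{proof}

Ulyanov applied the lemma to a dominating circuit. The following proposition adapts that argument to larger pieces, using the classical passage from $4$-flows to double covers (see \cite{Zh}).

\begin{proposition}\label{p.half}
If $G$ has a flow $\psi$ that is non-zero on every edge outside the circuit $C$, then every set $\cS$ of pieces of $C$ has a half-cover with four colours.
\end{proposition}
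\begin{proof}
The colours will be the elements of $\F_4$. Let $q(z)=z^3$, so that $q(0)=0$ and $q(z)=1$ otherwise. Then
\[\langle a,b\rangle:=q(a+b)+q(a)+q(b)=a^2b+ab^2\]
is a symmetric $\F_2$-bilinear form.

Let $p_1,\dots,p_m$ be the vertices of $C$ in order, and let $x_i$ be the value of $\psi$ on the edge at $p_i$ that is not in $C$. For a piece $B$, put $I_B=\{i:p_i\in B\}$. Then $\sum_{i\in I_B}x_i=0$. For distinct $B,B'\in\cS$, define
\[
\beta_{BB'}(s,t)=\sum_{i\in I_B,\ j\in I_{B'},\ j<i}\langle sx_i,tx_j\rangle .
\]
We have
\[\beta_{BB'}(s,t)+\beta_{B'B}(t,s)=\Big\langle s\sum_{i\in I_B}x_i,\ t\sum_{j\in I_{B'}}x_j\Big\rangle=0.\]
So Lemma~\ref{l.bal} applies, and provides non-zero multipliers $t_B$.

Set $y_i=t_Bx_i$ if $i\in I_B$ for some $B\in\cS$, and $y_i=0$ otherwise. Let $z_i=y_1+\dots+y_i$, so that $z_0=z_m=0$. Give the edge $p_ip_{i+1}$ of $C$ the colour $z_i$. If $y_i=0$, the two edges of $C$ at $p_i$ have the same colour, as required.

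Now fix $B\in\cS$. For $i\in I_B$, the pair $\{z_{i-1},z_i\}$ is a coset of $\{0,y_i\}$. Let $W$ be the set of those $p_i\in B$ for which this pair contains $0$. Modulo $2$,
\begin{align*}
|W|&=\sum_{i\in I_B}\big(q(z_{i-1})+q(z_i)\big)=\sum_{i\in I_B}\big(q(y_i)+\langle y_i,z_{i-1}\rangle\big)\\
&=q\Big(\sum_{i\in I_B}y_i\Big)+\sum_{B'\in\cS\setminus\{B\}}\beta_{BB'}(t_B,t_{B'})=0 .
\end{align*}
Since $B$ is connected and $|W|$ is even, there is a set $J\subseteq E(B)$ whose vertices of odd degree are exactly those of $W$. Give an edge $g$ of $B$ the pair $\{0,t_B\psi(g)\}$ if $g\in J$, and the complementary pair otherwise.

The edge of $B$ at $p_i$ lies in $J$ exactly when $p_i\in W$, so it receives $\{z_{i-1},z_i\}$. At a vertex of $B$ not on $C$, the flow $t_B\psi$ takes the three non-zero values $a,b,c$, and $J$ has degree zero or two. Up to renaming, the three pairs there are $\{b,c\},\{a,c\},\{a,b\}$ or $\{0,a\},\{0,b\},\{a,b\}$. Thus every colour occurs an even number of times at every vertex of $B$.
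\end{proof}

\begin{proposition}\label{p.zero}
If $G$ is irreducible, non-planar and edge $3$-colourable, then $G$ is $7$-mixed.
\end{proposition}
\begin{proof}
Theorem~\ref{t.kt} gives a circuit with three pairwise crossing chords. By Proposition~\ref{p.half}, its other pieces have a half-cover with four colours. Apply Lemma~\ref{l.chords}.
\end{proof}

\section{Planarity and the Penrose polynomial}\label{s.planar}

\subsection{The converse of the chromatic expansion}

\begin{theorem}\label{t.main}
Let $G$ be an embedded nearly colourable cubic graph, and let $k\geq7$ be an integer. The following are equivalent:
\begin{enumerate}
\item $G$ is planar;
\item $P(G;\la)=\pm P^+(G;\la)$;
\item $|P(G;k)|=P^+(G;k)$.
\end{enumerate}
Moreover,
\[P(G;\la)=\sum_{A\subseteq E(G)}\chi\big((G^{\tau(A)})^*;\la\big)\]
if and only if $G$ is obtained from a plane graph by twisting an even number of edges.
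\end{theorem}
\begin{proof}
If $G$ is planar, then $G=H^{\tau(A)}$ for a plane graph $H$ and some $A\subseteq E(H)$. By Theorem~\ref{t.emm} and \eqref{e.twist},
\begin{equation}\label{e.pl}
P(G;\la)=(-1)^{|A|}P^+(G;\la).
\end{equation}
So (1) implies (2), and clearly (2) implies (3).

To show that (3) implies (1), it suffices by \eqref{e.mixed} to prove that every non-planar nearly colourable graph is $7$-mixed. We use induction on the number of vertices. If $G$ is irreducible, then Proposition~\ref{p.one} or Proposition~\ref{p.zero} applies, according as the flow has one zero or none. Otherwise, take the two reductions along a small cut. By Lemma~\ref{l.cut}, both are nearly colourable and one is non-planar. That one is $7$-mixed by induction, and the other has a $5$-cover. Hence $G$ is $7$-mixed by Lemma~\ref{l.cut}(3).

The last assertion follows from the equivalence of (1) and (2) together with \eqref{e.pl}, since $P^+(G;5)>0$.
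\end{proof}

The theorem does not extend to arbitrary degrees. The pair of interlaced loops on the torus satisfies \eqref{e.main} by \cite{EMM13}, and none of its partial Petrials is plane.

\subsection{The number of colours}

\begin{theorem}\label{t.five}
Let $G$ be an embedded cubic graph that is either Hamiltonian, or irreducible with a flow vanishing on exactly one edge. Then the equivalences of Theorem~\ref{t.main} hold for every integer $k\geq5$.
\end{theorem}
\begin{proof}
We must show that $G$ is $5$-mixed if it is non-planar. In the second case this is Proposition~\ref{p.one}.

Suppose that $G$ has a Hamilton circuit $C$, and pick a chord $e$. Give $e$ the value $0$ and every other chord the value $1$. Give the edges of $C$ the values $\omega$ and $\omega^2$, switching between them at each vertex except the two ends of $e$. This is consistent because the number of vertices is even, and it defines a flow with exactly one zero. So an irreducible non-planar Hamiltonian graph is $5$-mixed. The general case follows by induction from Lemma~\ref{l.cut}, as in the proof of Theorem~\ref{t.main}.
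\end{proof}

The bound in Theorem~\ref{t.five} cannot be lowered.

\begin{example}\label{ex.v8}
Let $G$ be the Wagner graph, formed from a circuit with edges $e_i=p_ip_{i+1}$, $i\in\mathbb{Z}_8$, by adding the chords $p_ip_{i+4}$. It is Hamiltonian and non-planar. We show that it is not $4$-mixed.

Let $L$ be a $4$-cover. Comparing the two ends of each chord shows that $D=L(e_i)\triangle L(e_{i+4})$ does not depend on $i$. Suppose that $|D|=2$. Then each $e_i$ has one colour in $D$ and one of the two colours outside $D$. Exactly one of these changes in each of the four steps from $e_0$ to $e_4$. But the first must change an odd number of times and the second an even number of times, which is impossible. Therefore $|L(e_0)\cap L(e_4)|$ is even.

Draw $G$ in the plane as a ladder with rails $p_1p_2p_3p_4$ and $p_5p_6p_7p_0$, adding $e_0$ and $e_4$ so that they cross once. Thicken the drawing to a ribbon graph. The colour classes of $L$ become closed plane curves, the boundary curves of $G^{\tau(A(L))}$. Curves of different colours cross once on each edge of $A(L)$, and $4-|L(e_0)\cap L(e_4)|$ times where $e_0$ crosses $e_4$. Any two closed plane curves cross an even number of times, so $|A(L)|$ is even. Thus $P(G;k)=P^+(G;k)$ for $k\leq4$, although $G$ is not planar.
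\end{example}

The least bound on $k$ that can be used in Theorem~\ref{t.main} is therefore $5$, $6$ or $7$. We do not know which.

\subsection{The remaining snarks}
We expect that the hypothesis on flows can be removed.

\begin{conjecture}\label{c.all}
A connected bridgeless cubic embedded graph satisfies $P(G;\la)=\pm P^+(G;\la)$ if and only if it is planar.
\end{conjecture}

A graph with no cover has $P=P^+=0$. So the conjecture contains the cycle double cover theorem, which we now use in the following form: every bridgeless cubic graph has an $8$-cover \cite{OAI,Oum}. The \emph{strong cycle double cover conjecture} (see \cite{Zh}) asserts that every circuit of a bridgeless cubic graph is a colour class of some cover. To our knowledge it remains open.

\begin{theorem}\label{t.snark}\leavevmode
\begin{enumerate}
\item If a sequence of reductions takes $G$ to a non-planar nearly colourable graph, then $|P(G;k)|<P^+(G;k)$ for all integers $k\geq8$.
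\item A smallest counterexample to Conjecture~\ref{c.all} is irreducible and not nearly colourable.
\item The strong cycle double cover conjecture implies Conjecture~\ref{c.all}.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{e.pl} and \eqref{e.mixed}, Conjecture~\ref{c.all} says that every non-planar $G$ is $k$-mixed for some $k$. By Lemma~\ref{l.cut}(3) and the existence of $8$-covers, a graph with a $k$-mixed reduction is $\max(k,8)$-mixed. Together with Theorem~\ref{t.main} and Lemma~\ref{l.cut}(1), this proves (1) and (2).

For (3), we may assume by (2) that $G$ is irreducible and non-planar. Let $C$ be a circuit with three pairwise crossing chords, as in Theorem~\ref{t.kt}. By Lemma~\ref{l.chords}, it is enough to find a half-cover of the other pieces. If there are none, give all of $C$ one colour. Otherwise, delete the three chords and suppress their six ends. The result is a cubic graph in which $C$ survives as a circuit. It is bridgeless, because a bridge would also be a bridge of $G/C$. Take a cover of it having $C$ as a colour class. Deleting that colour leaves the required half-cover.
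\end{proof}

\subsection{The Four Colour Theorem}
Adding one further evaluation gives a criterion that needs no hypothesis on flows.

\begin{corollary}
For a connected bridgeless cubic embedded graph $G$, consider the statements
\begin{enumerate}
\item $G$ is planar;
\item $P(G;3)\neq0$ and $|P(G;7)|=P^+(G;7)$.
\end{enumerate}
Then (2) implies (1), and the assertion that (1) always implies (2) is equivalent to the Four Colour Theorem. Consequently (1) and (2) are equivalent.
\end{corollary}
\begin{proof}
If $P(G;3)\neq0$, then $G$ has a $3$-cover by Proposition~\ref{p.count}, and so is edge $3$-colourable. Theorem~\ref{t.main} now shows that (2) implies (1).

If $G$ is planar, then by \eqref{e.pl} the equality in (2) holds, and $|P(G;3)|=P^+(G;3)$ is the number of edge $3$-colourings of $G$. By Tait's theorem, the Four Colour Theorem is equivalent to this number being positive for all planar $G$.
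\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai97} M.~Aigner, \emph{The Penrose polynomial of a plane graph}, Math. Ann. \textbf{307} (1997), 173--189.

\bibitem{BKM} S.~Baldridge, L.~H. Kauffman and B.~McCarty, \emph{A state sum for the total face color polynomial}, arXiv:2308.02732.

\bibitem{BM} S.~Baldridge and B.~McCarty, \emph{A topological quantum field theory approach to graph coloring}, arXiv:2303.12010.

\bibitem{CMNR} C.~Chun, I.~Moffatt, S.~D. Noble and R.~Rueckriemen, \emph{On the interplay between embedded graphs and delta-matroids}, Proc. London Math. Soc. \textbf{118} (2019), 675--700.

\bibitem{EMM13} J.~A. Ellis-Monaghan and I.~Moffatt, \emph{A Penrose polynomial for embedded graphs}, European J. Combin. \textbf{34} (2013), 424--445.

\bibitem{EMM15} J.~A. Ellis-Monaghan and I.~Moffatt, \emph{Evaluations of topological Tutte polynomials}, Combin. Probab. Comput. \textbf{24} (2015), 556--583.

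\bibitem{HS} R.~Hu\v{s}ek and R.~\v{S}\'amal, \emph{Exponentially many circuit double covers}, arXiv:2607.24724.

\bibitem{Ja90} F.~Jaeger, \emph{On transition polynomials of $4$-regular graphs}, in Cycles and Rays, Kluwer, 1990, 123--150.

\bibitem{KSW} L.~H. Kauffman, D.~S. Silver and S.~G. Williams, \emph{The Penrose--Kauffman polynomial}, arXiv:2604.16635.

\bibitem{Ke} A.~K. Kelmans, \emph{A strengthening of the Kuratowski planarity criterion for $3$-connected graphs}, Discrete Math. \textbf{51} (1984), 215--220.

\bibitem{NS} R.~Nedela and M.~\v{S}koviera, \emph{Decompositions and reductions of snarks}, J. Graph Theory \textbf{22} (1996), 253--279.

\bibitem{NT} S.~Norine and R.~Thomas, \emph{Pfaffian labelings and signs of edge colorings}, Combinatorica \textbf{28} (2008), 99--111.

\bibitem{OAI} OpenAI, \emph{A proof of the cycle double cover conjecture}, preprint, 2026.

\bibitem{Oum} S.~Oum, \emph{A proof of the cycle double cover conjecture by OpenAI: an exposition}, arXiv:2607.16356.

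\bibitem{Pen71} R.~Penrose, \emph{Applications of negative dimensional tensors}, in Combinatorial Mathematics and its Applications, Academic Press, 1971, 221--244.

\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas, \emph{Hadwiger's conjecture for $K_6$-free graphs}, Combinatorica \textbf{13} (1993), 279--361.

\bibitem{RW} R.~W. Robinson and N.~C. Wormald, \emph{Almost all cubic graphs are Hamiltonian}, Random Structures Algorithms \textbf{3} (1992), 117--125.

\bibitem{Se80} P.~D. Seymour, \emph{Disjoint paths in graphs}, Discrete Math. \textbf{29} (1980), 293--309.

\bibitem{Th80} C.~Thomassen, \emph{$2$-linked graphs}, European J. Combin. \textbf{1} (1980), 371--378.

\bibitem{Th84} C.~Thomassen, \emph{A refinement of Kuratowski's theorem}, J. Combin. Theory Ser. B \textbf{37} (1984), 245--253.

\bibitem{Ul} N.~Ulyanov, \emph{Graph Puzzles III.1: A proof of Sabidussi's compatibility conjecture}, arXiv:2607.13225.

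\bibitem{Zh} C.-Q. Zhang, \emph{Circuit Double Cover of Graphs}, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
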